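\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\EP}{\mathrm{EP}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\Tr}{Tr}
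\DeclareMathOperator{\coker}{coker}

\title{A chromatic Harder formula and $p$-adic matrix integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a formula for the Morava $E$-theory orbifold Euler characteristic of $\Sp_{2g}(\Z)$ in every genus, at every height $n$ and every prime $p$. It is a regularized average of an explicit product of power series with Dirichlet $L$-values as coefficients. The average is taken over a random skew-hermitian matrix with entries in the Iwasawa algebra of $\Z_p^n$. Without the average, the same product computes the invariant of $\Sp_{2g}(\Z[1/p])$. The method also applies to $\GL_N(\Z)$ and $\SL_N(\Z)$, to Morava $K$-theory, and to the ordinary Euler characteristic of the moduli space $\mathcal{A}_g$ of abelian varieties. We evaluate the matrix integral in closed form in several ranges. We then show that at height two its values involve class numbers of hyperelliptic curves over $\F_p$ and Ramanujan's $\tau$-function.
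\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the chromatic Euler characteristics of the classical arithmetic groups. Let $G$ be a discrete group with a finite classifying space for proper actions, and let $E_n$ be a Morava $E$-theory of height $n$ at a prime $p$. Heuts and Patchkoria \cite{HP} attach to these data a rational number $\chi_{\orb}^{E_n}(G)$, which is $p$-integral for $n\geq 1$. They prove that
\begin{equation}\label{eq:HP}
\chi_{\orb}^{E_n}(G)=\sum_{[\rho]\in\Hom(\Z_p^n,G)/G}\chi_{\orb}(C(\rho)).
\end{equation}
Here the homomorphisms $\rho$ are continuous, $C(\rho)$ is the centralizer, and $\chi_{\orb}$ is the Euler characteristic of Wall and Serre. At height zero one has Harder's formula \cite{Harder}
\[
\chi_{\orb}(\Sp_{2g}(\Z))=\zeta(-1)\zeta(-3)\cdots\zeta(1-2g).
\]
At positive height, Heuts and Patchkoria treat $\SL_2(\Z)$ and groups of matrices of size $p-1$. They leave open the case of general symplectic and special linear groups.

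The obstacle is that \eqref{eq:HP} asks for all lattices with an action of a finite abelian $p$-group, and their classification is a wild problem. We avoid the classification by showing that the weighted number of such lattices is a moment of a random matrix. This local statement is proved in Part I, and Part II draws the consequences for Euler characteristics. We describe the consequences first.

\subsubsection*{Part II: Euler characteristics of arithmetic groups}

For $d\geq1$ let $K_d=\Q(\zeta_d)$, let $F_d$ be its maximal real subfield, and put $e_d=[F_d:\Q]$. For $d\geq 3$ let $\eta_d$ be the quadratic character of $K_d/F_d$. Define rational numbers
\[
\Lambda_d(m)=\prod_{i=1}^m\zeta(1-2i)\quad(d\leq2),\qquad
\Lambda_d(m)=\prod_{i=1}^m L_{F_d}(1-i,\eta_d^{\,i})\quad(d\geq3).
\]
Write $\Lambda_d^{(p)}(m)$ for the same products with the Euler factors above $p$ removed, and put
\[
\Theta_d(T)=\sum_{m\geq0}\Lambda_d^{(p)}(m)\,T^m .
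\]

Let $c$ run over the Galois orbits of characters of finite order of $\Z_p^n$. Choose a character in each orbit and write $d(c)$ for its order. Let $r$ be even and let $S$ be a Haar-random $r\times r$ matrix over the Iwasawa algebra $\Z_p[[\Z_p^n]]$. Put $B=S-S^*$, where $S^*$ is obtained by transposing $S$ and inverting the group elements. The character $c$ sends $\det B$ to an element of the $p$-adic field $F_{d(c)}\otimes\Q_p$, which is almost surely nonzero. If $v$ is its normalized valuation, we set
\[
\xi_c=\pm p^{v},
\]
with the plus sign exactly when the element is a norm from $K_{d(c)}\otimes\Q_p$. The \emph{regularized average} of a monomial in the $\xi_c$ is
\[
\Big\langle\prod_c\xi_c^{m_c}\Big\rangle
=\lim_{r\to\infty}\Big[\,\E\prod_{m_c>0}\xi_c^{m_c}|\xi_c|^{-s}\Big]_{s=0}.
\]
The expectation converges for large $s$ and is a rational function of $p^{-s}$. We will show that this function is regular at $s=0$ and that the limit exists. The following is our chromatic version of Harder's formula.

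\begin{thm}\label{thm:main}
For every prime $p$ and every height $n\geq0$ the following hold.
\begin{itemize}
\item[(1)] $\displaystyle\sum_{g\geq0}\chi_{\orb}^{E_n}(\Sp_{2g}(\Z))\,T^g=\Big\langle\prod_c\Theta_{d(c)}\big(\xi_c\,T^{e_{d(c)}}\big)\Big\rangle$.
\item[(2)] Inverting $p$ replaces every $\xi_c$ by $1$. That is,
\[
\sum_{g\geq0}\chi_{\orb}^{E_n}(\Sp_{2g}(\Z[1/p]))\,T^g
=\Theta_1(T)\prod_{j\geq1}\Theta_{p^j}(T^{e_{p^j}})^{p^{(n-1)(j-1)}\frac{p^n-1}{p-1}} .
\]
\end{itemize}
\end{thm}

Theorem \ref{thm:linear} is the corresponding result for $\GL_N(\Z)$ and $\SL_N(\Z)$. The argument works for any finite abelian group of symmetries, with one normalized matrix integral $\beta_\ell$ for each prime $\ell$ (Definition \ref{def:beta}). It therefore also gives the Morava $K$-theory Euler characteristics of $\Sp_{2g}(\Z)$, and the ordinary Euler characteristic of the coarse moduli space $\mathcal A_g$ of principally polarized abelian varieties (Corollary \ref{cor:Ag}):
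\[
\chi(\mathcal A_g)=\sum_{\sum_d e_dm_d=g}\ \prod_d\Lambda_d(m_d)\prod_\ell\beta_\ell(\m).
\]

In some ranges the integral can be done by hand. Put $P_a(x)=\prod_{j=1}^a(x-p^{2j-1})$, and let $\Omega$ be the linear functional on polynomials with $\Omega(x^j)=\prod_{i=1}^j(1+p^i)$.

\begin{thm}\label{thm:closed}
Let $p$ be odd and $e=\frac{p-1}{2}$. Set $\Lambda_1(m)=0$ for $m<0$.
\begin{itemize}
\item[(1)] If $g<pe$, then
\[
\chi_{\orb}^{E_1}(\Sp_{2g}(\Z))=\sum_{a+em=g}\Omega\big(P_aP_{\lfloor m/2\rfloor}\big)\,\Lambda_1(a)\Lambda_p(m).
\]
\item[(2)] If $g<3e$, then for every $n$, with $N=\frac{p^n-1}{p-1}$,
\begin{align*}
\chi_{\orb}^{E_n}(\Sp_{2g}(\Z))={}&\Lambda_1(g)+N\Lambda_1(g-e)\Lambda_p(1)\\
&+\Lambda_1(g-2e)\Big(N\big(p^{2g-4e+1}-p+1\big)\Lambda_p(2)+\tbinom N2\Lambda_p(1)^2\Big).
\end{align*}
\end{itemize}
\end{thm}

Here each product of $L$-values has a polynomial in $p$ as its coefficient, and one might expect this in general. It fails at height two. Let $p\geq11$ and $g=5(p-1)+m$. Consider the homomorphisms $\Z_p^2\to\Sp_{2g}(\Z)$ whose rational representation is the sum of $2m$ trivial representations and ten distinct irreducible representations of dimension $p-1$. Write their total contribution to \eqref{eq:HP} as $b_m(p)\,\Lambda_1(m)\Lambda_p(1)^{10}$.

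\begin{thm}\label{thm:tau}
There is a polynomial $f\in\Q[x]$ such that
\[
\frac{1}{|\Sp_8(\F_p)|}\sum_{m=0}^4(-1)^mp^{(4-m)(3-m)}\binom4m_{\!p^2}b_m(p)
=f(p)-\frac{p^3\,\tau(p)}{10!}+O(p^8),
\]
where $\tau$ is Ramanujan's function. In particular $b_0,\dots,b_4$ are not all rational functions of $p$, even after dividing the primes into finitely many classes.
\end{thm}

We do not have a closed evaluation of the matrix integral in general, not even at height one. Theorem \ref{thm:tau} shows that at height two a term-by-term evaluation has to involve cusp forms.

\begin{rem}
The passage from global to local in Part II is the mass formula of Siegel and Harder, in the form given by Kottwitz \cite{Kottwitz} and Gross \cite{Gross}. Gross and Pollack \cite{GP} apply it to single torsion elements, and the case $n=1$ of Theorem \ref{thm:main}(2) is close to their trace formula. For single elements the local factors are stable orbital integrals. These have been computed by machine in small genus by Ta\"ibi \cite{Taibi} and Chenevier--Ta\"ibi \cite{CT}; see \cite{HT} for the application to $\mathcal A_g$. Hyperelliptic curves are known to occur in orbital integrals of other elements, by work of Bernstein--Kazhdan \cite{KL}, Hales \cite{Hales} and Tsai \cite{Tsai}. As in Tsai's work, ours arise from pencils of quadrics.
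\end{rem}

\subsubsection*{Part I: Lattices and matrix integrals}

Let $R$ be an order, stable under an involution, in a product of $\ell$-adic fields. Theorem \ref{thm:lattices} says that the mass of the unimodular symplectic $R$-lattices of a given rank is a regularized moment of $\det(S-S^*)$, where $S$ is a large random matrix over $R$. The order need not be generated by one element, the ranks are arbitrary, and $\ell=2$ is allowed.

The idea is to count a lattice through its generating $r$-tuples. Integrality of the lattice is a linear condition on the Gram matrix of the tuple, and for large $r$ the unimodular lattices dominate. A Fourier transform then turns this count into an average of Gauss sums over $S$. This is a local Siegel--Weil argument in the spirit of Weil \cite{Weil} and Kudla--Sweet \cite{KS}. The point to be proved is that analytic continuation in $s$ produces exactly the signed measures that compute Euler characteristics.

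For regular semisimple elements of linear and unramified unitary groups, a different interpolation of orbital integrals is due to Yun \cite{Yun} and Cai--Cui \cite{CC}. Shen and Van Peski \cite{SV} relate eigenvalue densities of Haar-random square matrices to expected determinants.

\part{Lattices and matrix integrals}

\section{Skew-hermitian spaces and their measures}\label{sec:measures}

In this section and the next, $F$ is a finite extension of $\Q_\ell$ with residue field of order $q$, and $E$ is one of the following $F$-algebras with involution:
\begin{itemize}
\item[(a)] $E=F$, with the trivial involution;
\item[(b)] a quadratic field extension, with its conjugation;
\item[(c)] $E=F\times F$, with the involution exchanging the factors.
\end{itemize}
Let $\eta$ be the quadratic character of $F^\times$ attached to $E$ in case (b), and the trivial character otherwise. For $x\in E$ put $|x|=|x\bar x|_F^{1/2}$. Let $H_r=\{B\in M_r(E):B^*=-B\}$. If $r$ is even, then $\det B\in F$ for $B\in H_r$.

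Fix $m\geq1$. A \emph{space of size $m$} is a free $E$-module $V$ with $\dim_FV=2m$, together with a nondegenerate skew-hermitian form $h$ that is linear in the second variable. Up to isometry there is one such space in cases (a) and (c). In case (b) there are two, distinguished by the determinant modulo norms. We write $U(V)$ for the isometry group and $\omega=\Tr_{E/\Q_\ell}h$ for the associated symplectic form. The Haar measure $dv$ on $V$ gives volume one to the $\omega$-unimodular $\Z_\ell$-lattices.

Using the local $L$-factors of $F$, put
\[
\Lc(s)=\prod_{i=1}^mL(s+1-2i,\mathbf 1)\ \text{ in case (a)},\qquad
\Lc(s)=\prod_{i=1}^mL(s+1-i,\eta^i)\ \text{ otherwise}.
\]
At $s=0$ this has a simple pole in case (c), and is finite and nonzero in the other cases.

Let $\varepsilon(V)$ be the Kottwitz sign of $U(V)$. It is $-1$ if we are in case (b), $m$ is even and $V$ is not hyperbolic, and it is $1$ otherwise. Let $\nu_V$ be $\varepsilon(V)$ times the Haar measure on $U(V)$ that Gross denotes by $L(M^\vee(1))|\omega_G|$. We need the following properties of this signed measure \cite[Section 4 and Theorem 5.5]{Gross}.
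\begin{itemize}
\item[(G1)] Hyperspecial subgroups have volume one.
\item[(G2)] In case (b), the two measures $\varepsilon(V)\nu_V$ are defined, up to a common constant, by invariant differential forms that correspond under inner twisting.
\item[(G3)] If $\mu_{\EP}$ is Serre's Euler--Poincar\'e measure, then $\nu_V=\Lc(0)\mu_{\EP}$ in case (a) and $\nu_V=2\Lc(0)\mu_{\EP}$ in case (b).
\end{itemize}

\begin{con}\label{con:T}
Let $r>2m$ be even, and let $\psi$ be a character of $\Q_\ell$ with kernel $\Z_\ell$. Give $H_r$ the nondegenerate pairing $(B,W)=\frac12\Tr_{E/\Q_\ell}\sum_{i,j}B_{ij}W_{ij}$ and a Haar measure. For a Schwartz function $\phi$ on $H_r$ put $\widehat\phi(W)=\int\phi(B)\psi((B,W))\,dB$.

A tuple $v\in V^r$ has a Gram matrix $\Gram(v)=(h(v_i,v_j))\in H_r$. The group $U(V)$ acts freely and properly on the tuples that span $V$, and the other tuples form a null set, which we discard. Define
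\[
\Tc_V(\phi)=\int_{U(V)\backslash V^r}\widehat\phi(\Gram(v))\,\frac{dv}{d\nu_V}.
\]
Convergence is checked in Example \ref{ex:split} and Lemma \ref{lem:unfold}. We write $Q_B(v)=(B,\Gram(v))=\frac12\sum_{i,j}\omega(v_i,B_{ij}v_j)$, so that
\begin{equation}\label{eq:Q}
Q_{S-S^*}(v)=\sum_{i,j}\omega(v_i,S_{ij}v_j).
\end{equation}
\end{con}

\begin{ex}\label{ex:split}
In case (c) we have $H_r\cong M_r(F)$, and $V=V'\oplus V''$ is the sum of two spaces in duality. Let $\phi_0$ be the density of the Haar probability measure on $M_r(\Oc_F)$. By \eqref{eq:Q}, $\widehat\phi_0(\Gram(v',v''))$ is $1$ if the $v''_i$ lie in the dual of the lattice spanned by the $v'_i$, and $0$ otherwise. The group $U(V)=\GL(V')$ permutes the lattices of $V'$ transitively, with stabilizers of volume one. So $\Tc_V(\phi_0)$ is the probability that $r$ random vectors generate $\Oc_F^m$:
\[
\Tc_V(\phi_0)=\prod_{i=r-m+1}^r(1-q^{-i}).
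\]
By rescaling, $\Tc_V(\phi)$ converges for every $\phi$.
\end{ex}

\begin{lem}\label{lem:unfold}
In cases (a) and (b) there are finitely many lattices $M_\sigma\subset V$ and numbers $w_\sigma$ with $\sum w_\sigma=1$, such that for every Schwartz function $\Phi$ on $H_r$ and all sufficiently large $j$,
\[
\int_{U(V)\backslash V^r}\Phi(\Gram(v))\,\frac{dv}{d\mu_{\EP}}
=\sum_\sigma w_\sigma\int_{(\ell^{-j}M_\sigma)^r}\Phi(\Gram(v))\,dv .
\]
The left-hand side converges absolutely.
\end{lem}

\begin{proof}
Consider the space of norms on $V$, which is the extended building of $\GL_E(V)$. It is a locally finite CAT(0) simplicial complex whose vertices are the $\Oc_E$-lattices. The unit ball of a norm is constant on each open simplex, and for $0\neq x\in V$ the function $\log\|x\|$ is convex. Duality with respect to $h$ is a simplicial isometric involution. Its fixed set $\mathcal X$ is convex and is a subcomplex of the barycentric subdivision.

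For a simplex $\sigma$ of $\mathcal X$, let $U_\sigma$ be its stabilizer and $M_\sigma$ the unit ball of the norms in its interior. The lattice $M_\sigma$ is contained in its $h$-dual with bounded index, and such lattices form finitely many $U(V)$-orbits. Hence $U(V)$ acts properly and cocompactly on the contractible complex $\mathcal X$. Put $w_\sigma=(-1)^{\dim\sigma}/\mu_{\EP}(U_\sigma)$. By Serre's description of $\mu_{\EP}$ \cite[Section 3.3]{Serre}, the sum of the $w_\sigma$ over a set of orbit representatives is $1$.

Choose $j$ so that $\ell^{2j}W$ is integral for all $W$ in the support of $\Phi$. Let $v$ be a spanning tuple with $\Gram(v)$ in that support, and let $N$ be the $\Oc_E$-span of the $\ell^jv_i$. The simplices $\sigma$ with $N\subset M_\sigma$ form a convex subcomplex of $\mathcal X$. It is nonempty, since it contains the midpoint of $N$ and its dual. It is finite, since an upper bound for a self-dual norm gives a lower bound by duality. Its Euler characteristic is therefore one:
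\[
\sum_{\sigma\subset\mathcal X}(-1)^{\dim\sigma}\,\mathbf 1\big[v\in(\ell^{-j}M_\sigma)^r\big]=1 .
\]
Insert this sum in the integral and unfold each orbit of simplices to obtain the formula. The same computation without signs proves absolute convergence.
\end{proof}

\begin{lem}\label{lem:open}
In cases (a) and (b), if $\phi$ is supported on invertible matrices, then
\[
\int_{U(V)\backslash V^r}\widehat\phi(\Gram(v))\,\frac{dv}{d\mu_{\EP}}
=\int\phi(B)\,\eta(\det B)^m|\det B|^{-m}\,dB .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:unfold} the left-hand side is
\[
\sum_\sigma w_\sigma\int\phi(B)\int_{(\ell^{-j}M_\sigma)^r}\psi(Q_B(v))\,dv\,dB .
\]
The operator $B$ on $V^r$ has modulus $|\det B|^{2m}$. So for large $j$, uniformly on the support of $\phi$, the inner integral is $\gamma(Q_B)|\det B|^{-m}$, where $\gamma$ is the Weil index \cite{Weil}.

In case (a) the form $Q_B$ is split, so $\gamma(Q_B)=1$. In case (b) it is the trace form of the hermitian form $h\otimes B$, which has even rank $mr$. Its index is $1$ if $h\otimes B$ is hyperbolic. Otherwise the anisotropic part is the norm form of a quaternion division algebra over $F$, and the index is $-1$. The class of $h\otimes B$ is determined by $\det(h)^r\det(B)^m$ modulo norms. It is hyperbolic when $B$ is the standard alternating matrix, which has determinant $1$. Hence $\gamma(Q_B)=\eta(\det B)^m$. The lemma follows because $\sum w_\sigma=1$.
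\end{proof}

\section{Analytic continuation across the singular matrices}

For a Schwartz function $\phi$ on $H_r$ put
\[
D_s(\phi)=\int\phi(B)\,\eta(\det B)^m|\det B|^{s-m}\,dB .
\]
This converges for $\operatorname{Re}s\geq m$ and is a rational function of $q^{-s}$ \cite{Igusa}. The goal of this section is to remove the support condition from Lemma \ref{lem:open}.

\begin{thm}\label{thm:local}
Let $r>2m$ be even. In all three cases, $D_s(\phi)/\Lc(s)$ is regular at $s=0$. Its value there is $\sum_V\Tc_V(\phi)$, where $V$ runs over the spaces of size $m$.
\end{thm}

We use the following coordinates on the matrices in $H_r$ whose upper left block of size $r-k$ is invertible:
\begin{equation}\label{eq:chart}
\begin{pmatrix}X&XY\\ Y^*X&Y^*XY+Z\end{pmatrix},
\qquad X\in H_{r-k},\quad Y\in M_{r-k,k}(E),\quad Z\in H_k .
\end{equation}
Such a matrix has determinant $\det X\det Z$. Its corank is at most $k$, with equality exactly when $Z=0$. The group $\GL_r(E)$ acts on $H_r$ by $B\mapsto g^*Bg$. We say that a distribution on an invariant open subset has \emph{degree $t$} if it transforms under this action as $|\det B|^tdB$ does. In the next lemma $r$ is arbitrary.

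\begin{lem}\label{lem:resonance}
Consider a nonzero distribution of real degree $t$ supported on singular matrices, and let $k$ be the least corank in its support. Then $t=-\frac{k-1}2$ in case (a), and $t=-k$ in cases (b) and (c).
\end{lem}

\begin{proof}
The support is invariant, so the restriction of the distribution to the chart \eqref{eq:chart} is nonzero and supported on $Z=0$. It is invariant under block unipotent matrices, which translate $Y$. Distributions on an $\ell$-adic space have no transversal derivatives, so it has the form $\mathcal D(X)\,dY\,\delta(Z)$.

For $a\in F^\times$, the block matrix $\operatorname{diag}(1,a)$ acts by $(X,Y,Z)\mapsto(X,aY,a^2Z)$. It fixes $\delta(Z)$ and multiplies $|\det Z|^tdZ$ by $|a|^{2(kt+\dim_FH_k)}$. Therefore $kt=-\dim_FH_k$. This dimension is $\binom k2$ in case (a) and $k^2$ otherwise.
\end{proof}

We will apply the lemma to leading Laurent coefficients. If a family of distributions $|\det|^t\eta(\det)^i$ has a pole at $t_0$, its leading coefficient has degree $t_0$ and is supported on singular matrices.

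\begin{proof}[Proof of Theorem \ref{thm:local}]
A linear change of the tuple $v$ shows that $\Tc_V$ has degree $-m$.

\emph{Case (a).} Every corank is even, so $\frac{k-1}{2}$ is never an integer. By Lemma \ref{lem:resonance}, no nonzero distribution of degree $-m$ is supported on singular matrices. Hence $D_s$ has no pole at $0$. The difference $D_0/\Lc(0)-\Tc_V$ is supported on singular matrices by Lemma \ref{lem:open} and (G3), so it vanishes.

\emph{Cases (b) and (c).} Put $k=r-m$ and
\[
D'_s(\Phi)=\int\Phi(W)\,\eta(\det W)^{m-1}|\det W|^{-k-s}\,dW .
\]
The local functional equation states that
\[
D_s(\phi)=u(s)\prod_{i=1}^r\frac{L(s-m+i,\eta^{m+i-1})}{L(1-s+m-i,\eta^{m+i-1})}\;D'_s(\widehat\phi),
\]
where $u$ is entire and nowhere zero. In case (c) this is due to Godement--Jacquet \cite{GJ}. In case (b) it is in \cite[Section 3]{KS}, once $H_r$ is identified with the hermitian matrices by an element of trace zero.

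At $s=0$ the only denominator with a pole is the one with $i=m+1$. The only numerator with a pole is the one with $i=m$, and only in case (c), where $\Lc(s)$ has a pole as well. Hence
\begin{equation}\label{eq:FE}
D_s(\phi)/\Lc(s)=s\,u_1(s)\,D'_s(\widehat\phi)
\end{equation}
with $u_1$ regular at $0$.

We next find the polar part of $D'_s$. In the chart \eqref{eq:chart} it is a constant multiple of
\[
\eta(\det X\det Z)^{m-1}\,|\det X|^{k-s}\,|\det Z|^{-k-s}\,dX\,dY\,dZ .
\]
The sign is absent if $m$ is odd. If $m$ is even, both determinants lie in $F$ and the sign factors. By Lemma \ref{lem:resonance}, the factor in $Z$ is regular at $s=0$ on $H_k\setminus\{0\}$. Its integral over a lattice $\mathcal H\subset H_k$ is $(1-q^{2ks})^{-1}$ times its integral over $\mathcal H\setminus\varpi^2\mathcal H$, where $\varpi$ is a uniformizer of $F$. So on the chart $D'_s$ has at most a simple pole, and the residue is a multiple of
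\begin{equation}\label{eq:residue}
\eta(\det X)^{m-1}|\det X|^{k}\,dX\,dY\,\delta(Z).
\end{equation}
By Lemma \ref{lem:resonance}, a distribution of degree $-k$ supported on singular matrices is determined by its restriction to this chart. It follows that the pole is at most simple on all of $H_r$.

Now consider the measure $\Sigma$ on $H_r$ defined by $\Sigma(\widehat\phi)=\sum_V\Tc_V(\phi)$. It has degree $-k$ and is supported on singular matrices. The matrix $\Gram(v)$ lies in the chart exactly when $v_1,\dots,v_m$ is a basis of $V$. In that case $X$ is the Gram matrix of this basis, $Z=0$, and $(v_{m+1},\dots,v_r)=(v_1,\dots,v_m)Y$. Up to a constant independent of $V$,
\[
dv_{m+1}\cdots dv_r=|\det X|^k\,dY .
\]
The bases of $V$ form a $U(V)$-torsor over the set of $X$ that represent $V$. The measures $dv_1\cdots dv_m$ and $dX$ transform in the same way under $\GL_m(E)$, so their quotient is a Haar measure on $U(V)$.

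Up to a constant independent of $V$, the measure $dv$ is given by the top exterior power of $\Tr_{E/F}h$. An isometry between two spaces over $\overline F$ preserves this differential form and the Gram map. So the two quotient Haar measures in case (b) correspond under inner twisting. By (G2), the restriction of $\Sigma$ to the chart is a nonzero multiple of $\varepsilon(X)|\det X|^kdX\,dY\,\delta(Z)$. This agrees with \eqref{eq:residue} up to a constant sign.

The residue of $D'_s$ is therefore a multiple of $\Sigma$. By \eqref{eq:FE}, $D_s/\Lc(s)$ is regular at $0$, with value $\kappa\sum_V\Tc_V$ for some constant $\kappa$.

In case (b), Lemma \ref{lem:open} and (G3) show that each of the two distributions $\Tc_V$ agrees with $D_0/(2\Lc(0))$ on invertible matrices. So $\kappa=1$. In case (c) we use the standard integral
\[
D_s(\phi_0)=\prod_{i=1}^r\frac{1-q^{-i}}{1-q^{m-i-s}} .
\]
Dividing by $\Lc(s)$ and setting $s=0$ gives $\prod_{i=r-m+1}^r(1-q^{-i})$. By Example \ref{ex:split}, $\kappa=1$ again.
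\end{proof}

\section{Lattices over an order}

Let $R$ be a $\Z_\ell$-order, stable under the involution, in a finite product $\prod_wE_w$ of algebras as in Section \ref{sec:measures}. Fix sizes $\m=(m_w)$. A \emph{lattice of type $\m$} is an $R$-lattice $L$ of full rank in a sum $V=\bigoplus V_w$ of spaces of these sizes, equipped with the symplectic form $\omega=\sum\omega_w$. Write $L^\#$ for its $\omega$-dual. We call $L$ \emph{integral} if $L\subset L^\#$ and \emph{unimodular} if $L=L^\#$. The group $\Aut L$ is compact and open in $\prod U(V_w)$, which carries the measure $\nu=\prod\nu_{V_w}$.

\begin{defn}\label{def:beta}
Let $S\in M_r(R)$ be Haar-random, and let $B_w$ be the components of $B=S-S^*$. The \emph{normalized matrix integral} is the following limit over even $r$:
\[
\beta(R,\m)=\lim_{r\to\infty}\bigg[\,\E\prod_{m_w>0}\frac{\eta_w(\det B_w)^{m_w}|\det B_w|^{s-m_w}}{\Lc_w(s)}\bigg]_{s=0}.
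\]
\end{defn}

\begin{thm}\label{thm:lattices}
The normalized matrix integral is well defined, and
\[
\beta(R,\m)=\sum_{[L]}\frac1{\nu(\Aut L)},
\]
where $[L]$ runs over the isomorphism classes of unimodular lattices of type $\m$.
\end{thm}

\begin{proof}
Replacing $R$ by a quotient, we may assume that all $m_w$ are positive. The law of $B$ is Haar measure on a lattice in $\prod_wH_r(E_w)$. Its density $\phi$ is a finite sum of products of Schwartz functions, so Theorem \ref{thm:local} applies factor by factor. By \eqref{eq:Q},
\[
\widehat\phi(\Gram(v))=\E\,\psi\Big(\sum_{i,j}\omega(v_i,S_{ij}v_j)\Big).
\]
This is $1$ if the lattice $\sum_iRv_i$ is integral, and $0$ otherwise.

Group the tuples according to the lattice they generate. An integral lattice $L$ has volume $[L^\#:L]^{-1/2}$. So for large even $r$, the bracket in Definition \ref{def:beta} equals the absolutely convergent sum
\[
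\sum_{[L]\text{ integral}}\frac{[L^\#:L]^{-r/2}\;\pi_r(L)}{\nu(\Aut L)},
\]
where $\pi_r(L)$ is the probability that $r$ random elements generate $L$ over $R$. This is at least the probability that they generate $L$ over $\Z_\ell$. Hence $\pi_r(L)\to1$ uniformly in $L$, and the sum for one large value of $r$ dominates all later ones up to a constant. By dominated convergence, only the unimodular lattices survive in the limit.
\end{proof}

\part{Euler characteristics of arithmetic groups}

\section{A chromatic Harder formula}

Let $A$ be a finite abelian group. Then $\Q[A]=\prod_cK_{d(c)}$, where $c$ runs over the Galois orbits of characters. A homomorphism $\rho\colon A\to\Sp_{2g}(\Q)$ splits $\Q^{2g}$ into orthogonal isotypic pieces $V_c$. On each piece the symplectic form is the trace of a unique skew-hermitian form over $K_{d(c)}$. The \emph{type} of $\rho$ is the tuple $\m=(m_c)$ defined by $\dim_{F_{d(c)}}V_c=2m_c$, so that $g=\sum_ce_{d(c)}m_c$.

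The algebra $\Q_\ell[A]$ is a product of algebras as in Section \ref{sec:measures}, one for each $c$ and each place of $F_{d(c)}$ above $\ell$. We give these factors the size $m_c$ and put
\[
\beta_\ell(\m)=\beta(\Z_\ell[A],\m),\qquad \Lambda(\m)=\prod_c\Lambda_{d(c)}(m_c).
\]
If $\ell$ does not divide $|A|$, then $\Z_\ell[A]$ is \'etale. There is then a single unimodular lattice of type $\m$, and its automorphism group is hyperspecial. In this case $\beta_\ell(\m)=1$ by Theorem \ref{thm:lattices} and (G1).

\begin{thm}\label{thm:mass}
Let $\m$ be a type of genus $g$.
\begin{itemize}
\item[(1)] The sum of $\chi_{\orb}(C(\rho))$ over the conjugacy classes of homomorphisms $\rho\colon A\to\Sp_{2g}(\Z)$ of type $\m$ is $\Lambda(\m)\prod_\ell\beta_\ell(\m)$.
\item[(2)] If $A$ is a $p$-group, the corresponding sum for $\Sp_{2g}(\Z[1/p])$ is $\prod_c\Lambda^{(p)}_{d(c)}(m_c)$.
\end{itemize}
\end{thm}

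\begin{proof}
All unimodular symplectic $\Z$-lattices of rank $2g$ are isomorphic. So the sum in (1) is the sum of $\chi_{\orb}(\Aut L)$ over the isomorphism classes of unimodular symplectic $\Z[A]$-lattices $L$ of type $\m$. We discard the $c$ with $m_c=0$.

Fix the rational space $V=\bigoplus V_c$. Give the adelic points of $U(V_c)$ the measure that is $\mu_{\EP}$ at the real places and $\nu$ at the finite places. Write $d=d(c)$ and $m=m_c$. By Gross's volume formula \cite[Theorem 9.9]{Gross} and (G3), the covolume of the rational points is
\begin{equation}\label{eq:Gross}
\Lambda_d(m)\quad(d\leq2),\qquad\qquad
2\,\Lambda_d(m)\prod_{v\mid\infty}2^{-m}\binom m{n_v}\quad(d\geq3).
\end{equation}
Here $2$ is the Tamagawa number of a unitary group. The pair $(m-n_v,n_v)$ is the signature at $v$, after the form has been made hermitian by a fixed imaginary scalar.

By Harder's Gauss--Bonnet theorem \cite{Harder}, $\chi_{\orb}(\Aut L)$ is the covolume of $\Aut L$ for $\mu_{\EP}$. Decompose the adelic quotient into double cosets. It follows that the lattices in $V$ with prescribed local isomorphism classes $(L_\ell)$ contribute the product of the numbers \eqref{eq:Gross}, divided by $\prod_\ell\nu(\Aut L_\ell)$.

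Now fix an arbitrary family $(L_\ell)$ of unimodular local lattices of type $\m$, and let $V$ vary. The family determines each $V_c$ at all finite places. For $d\geq 3$, Landherr's classification of hermitian forms shows that the spaces $V_c$ with these completions correspond bijectively to the tuples $(n_v)$ for which $\sum n_v$ has one prescribed parity. Since $m\geq1$, the sum of $\prod_v2^{-m}\binom m{n_v}$ over either parity is $\frac12$. This cancels the factor $2$ in \eqref{eq:Gross}. So the family $(L_\ell)$ contributes
\[
\Lambda(\m)\Big/\prod_\ell\nu(\Aut L_\ell).
\]
Summing over all families and applying Theorem \ref{thm:lattices} proves (1).

For (2), the Euler characteristic of an $S$-arithmetic group is its covolume for the product of the Euler--Poincar\'e measures at the places of $S$ \cite[Section 3]{Serre}. So the same argument applies, with the sum over $[L_p]$ of $1/\nu(\Aut L_p)$ replaced by the sum over the spaces $V\otimes\Q_p$ of $\mu_{\EP}/\nu$. The prime $p$ is totally ramified in every $K_{d(c)}$, so only cases (a) and (b) occur. By (G3) this sum is $\prod_c\Lc_c(0)^{-1}$, which removes the Euler factors at $p$ from $\Lambda(\m)$.
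\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Arithmetic groups have finite classifying spaces for proper actions. So does $\Sp_{2g}(\Z[1/p])$, since it acts cocompactly on a Bruhat--Tits building with arithmetic stabilizers. Thus \eqref{eq:HP} applies to both groups.

For fixed $g$ and large $k$, every $\rho$ in \eqref{eq:HP} factors through $A=(\Z/p^k)^n$. Case (c) does not occur at $p$, so $\beta_p(\m)\prod_c\Lc_c(0)=\langle\prod_c\xi_c^{m_c}\rangle$. By Theorem \ref{thm:mass}(1), the type $\m$ contributes
\[
\prod_c\Lambda_{d(c)}^{(p)}(m_c)\cdot\Big\langle\prod_c\xi_c^{m_c}\Big\rangle .
\]
Summing over types gives (1). Part (2) follows in the same way from Theorem \ref{thm:mass}(2), because there are $(p^{nj}-p^{n(j-1)})/\varphi(p^j)$ orbits of characters of order $p^j$.
\end{proof}

\begin{cor}\label{cor:Ag}
The Morava $K$-theory Euler characteristic of $\Sp_{2g}(\Z)$ is
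\[
\chi^{K(n)}(B\Sp_{2g}(\Z))=\sum_{\m}\Lambda(\m)\prod_\ell\beta_\ell(\m),
\]
where $\m$ runs over the types of genus $g$ for the characters of finite order of $\Z_p^n\times\widehat\Z$. For $n=0$ the right-hand side is $\chi(\mathcal A_g)$.
\end{cor}

\begin{proof}
By \cite[Theorem A]{LPS}, the left-hand side is the sum of the rational homology Euler characteristics of the centralizers in \eqref{eq:HP}. By Brown's formula \cite{Brown}, the rational homology Euler characteristic of such a group is the sum of $\chi_{\orb}(C(\gamma))$ over its conjugacy classes of torsion elements $\gamma$. Together these give the sum of $\chi_{\orb}(C(\rho))$ over the conjugacy classes of homomorphisms from $\Z_p^n\times\widehat\Z$. Now apply Theorem \ref{thm:mass}(1) to a large finite quotient. For $n=0$, use that $\mathcal A_g$ has the rational homology of $\Sp_{2g}(\Z)$.
\end{proof}

We turn to the linear groups. For $d$ a power of $p$, define $\lambda_d(m)$ by $\lambda_d(0)=1$ and
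\[
\lambda_1(1)=\lambda_2(1)=\tfrac12,\quad\lambda_1(2)=\lambda_2(2)=-\tfrac1{24},\quad\lambda_3(1)=\tfrac16,\quad\lambda_4(1)=\tfrac14,
\]
with all other values zero. Let $S_c$ be the image, under the character $c$, of a Haar-random $r\times r$ matrix over $\Z_p[[\Z_p^n]]$, and put
\[
\beta'(\m)=\lim_{r\to\infty}\bigg[\,\E\prod_{m_c>0}\Big(|\coker S_c|^{m_c-s}\prod_{i=0}^{m_c-1}(1-p^{i-s})\Big)\bigg]_{s=0}.
\]

\begin{thm}\label{thm:linear}
For all $N\geq1$, $n$ and $p$,
\[
\chi_{\orb}^{E_n}(\GL_N(\Z))=\sum_{\sum_c\varphi(d(c))m_c=N}\beta'(\m)\prod_c\lambda_{d(c)}(m_c).
\]
The invariant of $\SL_N(\Z)$ is twice the sum of those terms for which the character $\prod_{d(c)=2}c^{m_c}$ is trivial.
\end{thm}

\begin{proof}
Let $A$ be a large finite quotient of $\Z_p^n$. We must sum $\chi_{\orb}(\Aut L)$ over the classes of $\Z[A]$-lattices in $\bigoplus_cK_{d(c)}^{m_c}$.

For lattices over the maximal order this sum is $\prod_c\lambda_{d(c)}(m_c)$. Indeed, the Euler characteristic of a factor vanishes if $K_d$ has infinitely many units. By \cite{Harder} it also vanishes if $m\geq3$, or if $m=2$ and $K_d\neq\Q$. The remaining fields have class number one and give the listed values.

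The sum over one genus is inversely proportional to the volume of its adelic stabilizer, because $\chi_{\orb}$ is multiplicative in finite covers. So passing to $\Z[A]$ multiplies the sum by $\sum_{[L_p]}1/\nu(\Aut L_p)$, where $\nu$ gives maximal compact subgroups volume one.

Apply Theorem \ref{thm:lattices} to $R=\Z_p[A]\times\Z_p[A]$ with the exchange involution. Its unimodular lattices are the sums $L_p\oplus L_p^*$, and the first component of $S-S^*$ is Haar-random over $\Z_p[A]$. So the last sum is $\beta'(\m)$.

Finally, $\prod_{d(c)=2}c^{m_c}$ is the determinant of the representation, and $\SL_N(\Z)$ has index two in $\GL_N(\Z)$.
\end{proof}

\section{Examples}

The matrix integral is easiest when the determinants become independent after conditioning on the reduction of $S$. The polynomials $P_a$ and the functional $\Omega$ were defined before Theorem \ref{thm:closed}.

\begin{prop}\label{prop:indep}
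Let $A=(\Z/p)^k$. Suppose that $\m$ is supported on the trivial character, with multiplicity $m_0$, and on a basis of the character group, with multiplicities $m_1,\dots,m_k$. Put $a_i=m_i$ if $i=0$ or $p=2$, and $a_i=\lfloor m_i/2\rfloor$ otherwise. Then
\[
\beta_p(\m)=\Omega(P_{a_0}P_{a_1}\cdots P_{a_k}).
\]
\end{prop}

\begin{proof}
Let $x_1,\dots,x_k$ be the dual basis of $A$. The element $x_i-1$ maps to a uniformizer under the $i$-th character and to zero under the others. Hence the image of $\Z_p[A]$ in $\Z_p\times\Z_p[\zeta_p]^k$ consists of all tuples with a common residue in $\F_p$. Given the common reduction $\overline B$, which is a uniform alternating matrix over $\F_p$, the matrices $B_0,\dots,B_k$ are therefore independent uniform lifts.

Let $\overline B$ have corank $2u$. Split off from $B_i$ an invertible block of size $r-2u$. Its determinant is the square of a unit. The Schur complement $Z$ is uniform among the integral skew-hermitian matrices of size $2u$ with zero reduction. Write $m=m_i$, $a=a_i$ and $t=s-m$. We claim that
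\begin{equation}\label{eq:conditional}
\Big[\E\,\eta(\det Z)^m|\det Z|^t\Big]_{s=0}=p^{2au}\prod_{j=1}^u\frac{1-p^{1-2j}}{1-p^{2a+1-2j}}.
\end{equation}

For a real character, $Z$ is $p$ times a uniform alternating matrix. Writing the first row of the latter as a power of $p$ times a primitive vector gives, by induction on $u$,
\[
\E|\det Z|^t=p^{-2ut}\prod_{j=1}^u\frac{1-p^{1-2j}}{1-p^{1-2j-2t}}.
\]
This proves \eqref{eq:conditional} in that case.

Otherwise $p$ is odd and $Z=\pi H$, where $\pi=\zeta_p-\zeta_p^{-1}$ and $H$ is a uniform integral hermitian matrix. For $H$ of size $j$ put
\[
I_j=\E\,\eta\big((-1)^{\lfloor j/2\rfloor}\det H\big)^m|\det H|^t .
\]
Since $\pi^2=-\pi\bar\pi$, the expectation in \eqref{eq:conditional} is $p^{-ut}I_{2u}$. There are three possibilities for the first row of $H$.
\begin{itemize}
\item It vanishes modulo $\pi$. Then we divide the first row and column by $\pi$ and $\bar\pi$, and obtain a uniform matrix again.
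\item The entry $H_{11}$ is a unit. Then we split off a line. For odd $m$, the factor $\eta(H_{11})$ averages to zero.
\item Neither holds. Then we split off a hyperbolic plane.
\end{itemize}
This gives the recursion
\[
(1-p^{-j-t})I_j=\mathbf 1[m\text{ even}]\,(1-p^{-1})I_{j-1}+p^{-1}(1-p^{1-j})I_{j-2}.
\]
Its solution is
\begin{align*}
I_{2u-1}=I_{2u}&=\prod_{j=1}^u\frac{1-p^{1-2j}}{1-p^{1-2j-t}}&&(m\text{ even}),\\
I_{2u}&=p^{-u}\prod_{j=1}^u\frac{1-p^{1-2j}}{1-p^{-2j-t}}&&(m\text{ odd}),
\end{align*}
and \eqref{eq:conditional} follows.

In every case $\Lc(0)^{-1}=\prod_{j=1}^a(1-p^{2j-1})$. The product of this with \eqref{eq:conditional} telescopes to $P_a(p^{2u})$. Thus $\beta_p(\m)=\lim_r\E\prod_iP_{a_i}(|\ker\overline B|)$.

A fixed subspace of dimension $i$ lies in $\ker\overline B$ with probability $p^{-ir+i(i+1)/2}$. Counting $j$-tuples of vectors by the dimension of their span, we find
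\[
\lim_{r\to\infty}\E|\ker\overline B|^j=\sum_{i=0}^j\binom ji_{\!p}\,p^{i(i+1)/2}=\prod_{i=1}^j(1+p^i)=\Omega(x^j).\qedhere
\]
\end{proof}

\begin{rem}
The numbers $\Omega(x^j)$ are the moments of the $p$-Selmer group in the alternating matrix model of \cite{BKLPR}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
If $g<pe$, no character of order $p^2$ occurs. So (1) follows from Theorem \ref{thm:mass} and Proposition \ref{prop:indep}.

If $g<3e$, the nontrivial characters have total multiplicity at most two, and two distinct orbits are linearly independent. So Proposition \ref{prop:indep} covers every type. We have $\Omega(P_a)=1$, since this is $\beta_p$ for the trivial group. Also $P_aP_1=P_{a+1}+(p^{2a+1}-p)P_a$, so $\Omega(P_aP_1)=p^{2a+1}-p+1$. There are $N$ orbits of characters of order $p$, and (2) follows.
\end{proof}

\begin{ex}
Take $g=3$, $p=3$ and $n=1$. There are four types of exponent dividing $3$, and one type of exponent $9$. The latter has $\beta_3=1$, since each of its two local spaces contains one unimodular lattice and has $\nu(U(V))=2$. The only local factor different from $1$ is $\Omega(P_1^2)=25$, so
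\[
\chi_{\orb}^{E_1}(\Sp_6(\Z))=\frac1{362880}-\frac1{4320}+\frac{25}{432}+\frac1{162}+\frac49=\frac{2277}{4480}.
\]
The factor $3^4$ has cancelled from the denominator, as the integrality theorem of \cite{HP} requires.
\end{ex}

\section{Height two and Ramanujan's function}

Let $p$ be odd and $A=(\Z/p)^2$. The orbits of nontrivial characters are the points of a projective line $\mathbb P^1(\F_p)$. Let $X$ be a set of $2k+2\leq p$ such points, with $k\geq1$. Write $\beta(m,X)$ for $\beta_p$ of the type in which the trivial character has multiplicity $m$ and the points of $X$ have multiplicity one. Let $J_X$ and $J'_X$ be the Jacobians of the two quadratic twists of the hyperelliptic curve over $\F_p$ branched at $X$.

\begin{thm}\label{thm:jacobian}
We have
\[
\sum_{m=0}^k(-1)^{k-m}p^{(k-m)(k-m-1)}\binom km_{\!p^2}\beta(m,X)
=|\Sp_{2k}(\F_p)|\cdot\frac{|J_X(\F_p)|+|J'_X(\F_p)|}2 .
\]
\end{thm}

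\begin{proof}
Since $X$ is not the whole line, we can choose generators $x,y$ of $A$ so that the characters in $X$ are $(x,y)\mapsto(\zeta_p,\zeta_p^{t_i})$, with distinct $t_i\in\F_p$. Put $\Oc=\Z_p[\zeta_p]$ and $\pi=\zeta_p-1$. A local space of our type is $V_0\oplus V_1$, where $A$ acts trivially on $V_0$ and $V_1=\Q_p(\zeta_p)^{2k+2}$. On $V_1$ we have $x-1=\pi$ and $y-1=\pi Z$, where $Z$ is diagonal over $\Oc$ and reduces to $\operatorname{diag}(t_i)$.

\emph{Step 1: removing the trivial character.}
A unimodular lattice $L$ amounts to its intersections $L_0$ and $L_1$ with the two summands, together with an equivariant anti-isometry $L_0^\#/L_0\to L_1^\#/L_1$. So $A$ acts trivially on $L_1^\#/L_1$. For the $\Oc$-lattice $M=L_1^\#$ this says that
\begin{equation}\label{eq:M}
\pi M+\pi ZM\subset M^\#\subset M .
\end{equation}
Then $M/M^\#$ is a symplectic vector space over $\F_p$, say of dimension $2j$. Let $N_j$ be the sum of $1/\nu(\Aut M)$ over the classes of such $M$.

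For $j\leq m$ there is one class of lattices $L_0$ with $L_0^\#/L_0\cong\F_p^{2j}$. Its stabilizer is a parahoric subgroup with reductive quotient $\Sp_{2j}\times\Sp_{2m-2j}$. Comparing the indices of an Iwahori subgroup shows that its volume is $1/\binom mj_{p^2}$. Theorem \ref{thm:lattices} and the orbit--stabilizer formula now give
\[
\beta(m,X)=\sum_{j=0}^m\binom mj_{\!p^2}|\Sp_{2j}(\F_p)|\,N_j .
\]
By Gaussian binomial inversion, the left-hand side of the theorem is $|\Sp_{2k}(\F_p)|N_k$.

\emph{Step 2: the spaces $V_1$.}
The inverse different of $\Oc$ has an imaginary generator. Dividing by it, we may regard $V_1$ as a hermitian space $\sum u_i\bar x_iy_i$ with units $u_i$, and $\#$ as hermitian duality. The $2^{2k+2}$ spaces correspond to the square classes of the residues of the $u_i$. By (G3), each has a compact isometry group of volume $2^{2k+2}$. So $N_k$ is the average, over these square classes, of the number of lattices $M$ satisfying \eqref{eq:M} with $\dim M/M^\#=2k$.

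\emph{Step 3: the lattices $M$.}
Put $M_0=\Oc^{2k+2}$, and give $W=M_0/\pi M_0$ the quadratic form $\sum u_ix_i^2$. The $Z$-stable subspaces of $W$ are the coordinate subspaces, so no nonzero one is totally isotropic.

Let $F^i$ and $G^i$ be the images in $W$ of $\pi^iM\cap M_0$ and $\pi^iM^\#\cap M_0$. A basis of $M_0$ adapted to $M$ shows that $G^i=(F^{1-i})^\perp$. Condition \eqref{eq:M} gives $F^{i+1}+ZF^{i+1}\subset G^i$. The numbers
\[
n_i=\dim G^i/F^{i+1}=2k+2-\dim F^{1-i}-\dim F^{1+i}
\]
are nonnegative. Their sum is the length of $M^\#/\pi M$, which is $2$.

The number $n_0$ is even. It is nonzero, for otherwise $F^1=(F^1)^\perp$ would be $Z$-stable. Hence $n_0=2$ and $n_1=0$. So $F^2=G^1$ is $Z$-stable and contained in the totally isotropic space $F^1$. It follows that $F^2=G^1=0$ and $F^0=W$, that is, $M_0\subset M\subset\pi^{-1}M_0$.

Thus $M$ is determined by $F^1$, which has dimension $k$ and satisfies $F^1+ZF^1\subset(F^1)^\perp$. Conversely, every such subspace gives a solution of \eqref{eq:M} with $\dim M/M^\#=2k$.

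\emph{Step 4: the pencil of quadrics.}
We are therefore counting the $k$-dimensional subspaces on which both $\sum u_ix_i^2$ and $\sum u_it_ix_i^2$ vanish. The variety of these subspaces is a torsor under the Jacobian of
\[
y^2=(-1)^{k+1}\prod_iu_i(x-t_i).
\]
This is due to Reid, Desale--Ramanan and Donagi over algebraically closed fields, and to Wang \cite[Theorem 1.1]{Wang} in general. By Lang's theorem the torsor is trivial over $\F_p$. Each of the two twists occurs for half of the choices of the $u_i$, which completes the proof.
\end{proof}

It remains to sum over $X$. A similar use of Birch's moments appears in the work of Kaplan and Petrow on Reed--Solomon codes \cite{KP}.

\begin{proof}[Proof of Theorem \ref{thm:tau}]
By Theorem \ref{thm:mass}, $b_m(p)=\sum_{|X|=10}\beta(m,X)$. Let $\sum_{i=0}^8a_i(X)T^i$ be the numerator of the zeta function of either curve branched at $X$. Twisting changes the sign of $T$, and the functional equation gives $a_6=p^2a_2$ and $a_8=p^4$. By Theorem \ref{thm:jacobian} with $k=4$, the left-hand side of Theorem \ref{thm:tau} is
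\[
\sum_{|X|=10}\Big(1+p^4+(1+p^2)\,a_2(X)+a_4(X)\Big).
\]

The coefficient $a_i(X)$ is the sum of the quadratic character of the double cover over the effective divisors of degree $i$ on $\mathbb P^1$. Represent such a divisor by a binary form $P$, up to scalars. For even $i$, symmetry of the resultant shows that the value of the character is $\prod_{t\in X}\big(\frac{P(t)}p\big)$.

Let $z$ be the number of rational zeros of $P$, and let $a=\sum_{t\in\mathbb P^1(\F_p)}\big(\frac{P(t)}p\big)$. The sum of the character values over all $X$ is the coefficient of $T^{10}$ in
\[
\prod_{t}\Big(1+\Big(\frac{P(t)}p\Big)T\Big)=\Big(\frac{1+T}{1-T}\Big)^{a/2}(1-T^2)^{(p+1-z)/2}.
\]
This coefficient is $\Psi(a^2,p+1-z)$ for a universal polynomial $\Psi$ of total degree $5$. The fifth power of the first variable has coefficient $1/10!$.

Suppose first that $P$ is a quadratic form or a quartic form with a repeated factor. If $P$ is a square up to scalars, then $a^2=(p+1-z)^2$. Otherwise $P$ is a squarefree quadratic form $Q$, or $Q$ times the square of a linear form. Since a smooth conic has $p+1$ points, $a^2=1$ if the linear form is present and does not divide $Q$, and $a=0$ otherwise. The number of divisors with a given factorization pattern is a polynomial in $p$. So these divisors contribute a polynomial in $p$.

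There remain the $p^4-p^2$ squarefree quartic divisors. For these, $\pm a$ is the Frobenius trace of the genus one curve $y^2=P$. So $a^2\leq4p$, and replacing $z$ by $0$ changes the total by $O(p^8)$.

Fix the two invariants of a binary quartic, with nonzero discriminant. The quartics with these invariants form a homogeneous space under $\mathrm{PGL}_2$ with finite stabilizers. By Lang's theorem there are $p^3-p$ of them over $\F_p$. The invariants are, up to constants, the coefficients of a Weierstrass equation of the Jacobian. Hence the squarefree divisors contribute
\[
(p^3-p)\sum_{\mathcal E/\F_p}\frac{\Psi(a_{\mathcal E}^2,\,p+1)}{|\Aut\mathcal E|}+O(p^8),
\]
where $\mathcal E$ runs over the isomorphism classes of elliptic curves and $a_{\mathcal E}$ is the Frobenius trace. By Birch's formulas \cite{Birch}, $\sum_{\mathcal E}a_{\mathcal E}^{2i}/|\Aut\mathcal E|$ is a polynomial in $p$ for $i\leq4$, and is a polynomial in $p$ minus $\tau(p)$ for $i=5$. Together with Deligne's bound $|\tau(p)|\leq2p^{11/2}$, this proves the formula.

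Finally, suppose that on each of finitely many classes of primes all the $b_m$ were rational functions of $p$. On each infinite class we would have $p^3\tau(p)=R(p)+O(p^8)$ with $R$ rational. Deligne's bound forces $R$ to have degree at most $8$, so $\tau(p)=O(p^5)$. This contradicts the Rankin--Selberg estimate $\sum_{p\leq x}\tau(p)^2p^{-11}\sim x/\log x$.
\end{proof}

\end{document}
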